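\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\dO}{{\partial\Omega}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}

\title[Fokker-Planck Equation and Fractional Diffusion]{Kinetic Fokker-Planck Equation\\ and Fractional Diffusion in Heterogeneous Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

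\begin{abstract}
We study the kinetic Fokker-Planck equation with an equilibrium decaying like $|v|^{-d-\alpha}$, where $0<\alpha<4$, in a bounded Lipschitz domain of $\bR^d$. The diffusion matrix is an arbitrary measurable, uniformly elliptic function of the position. The wall is specular, partly absorbing, or of Maxwell type. As the Knudsen number $\eps$ tends to $0$, we prove that the density is governed by a self-adjoint operator of order $(\alpha+2)/3$. This operator is the Dirichlet-to-Neumann map, at zero velocity, of a kinetic extension problem. The error is bounded by a power of $\eps$, uniformly in the diffusion matrix. If this matrix oscillates, at whatever scale, the limit depends only on its weak-$*$ limit. Earlier results on this equation were confined to homogeneous media filling the whole space or a half-line.
\end{abstract}

\maketitle

\section{Introduction}

The kinetic Fokker-Planck equation
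$$
\partial_tf+v\cdot\nabla_xf=\Div_v\big(F\nabla_v(f/F)\big),
$$
with an equilibrium $F(v)$ decaying like $|v|^{-d-\alpha}$, is a model for laser-cooled atoms \cite{BAK}. In the whole space, its large scale limit is the heat equation if $\alpha>4$ \cite{NP}, and the fractional heat equation of order $(\alpha+2)/3$ if $0<\alpha<4$. The latter result has been proved by spectral methods \cite{LP,BM,De}, with rates in \cite{BM}, and by probabilistic methods \cite{FT1,FT2}. Both approaches depend on translation invariance. The first uses the Fourier transform in $x$, and the second treats the position as an additive functional of an autonomous velocity process.

One way of losing this invariance is to introduce a wall. The only result known to us is that of B\'ethencourt \cite{Be}, for a half-line with diffuse reflection. He asks what happens in higher dimensions, and when diffuse and specular reflection are combined. More is known for scattering operators with heavy tails \cite{MMM}: see \cite{AS} for absorbing walls, \cite{CMP1,Ce2} for half-spaces, \cite{CMP2} for an interval and \cite{BF} for convex domains. See also \cite{Ce1} for the L\'evy-Fokker-Planck operator. In those models, long displacements are straight flights, which can be computed explicitly. For the equation above they are curved random excursions.

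Another way is to let the medium depend on $x$. This is allowed for scattering operators in \cite{Me}. For the Fokker-Planck operator we know of no such result in the fractional range, even with smooth coefficients and no boundary. For classical diffusion limits, oscillating media have been much studied, and the answer involves cell problems which depend on the ratio of the period to the mean free path \cite{GM,BH}.

This paper treats both problems together, in any dimension and with no regularity assumption on the medium. In particular it answers the two questions of \cite{Be} for a wall which re-emits particles with the equilibrium distribution. The method comes from a paper of Bardos, Golse and Moyano \cite{BGM} on radiative transfer, and we begin by describing it.

\subsection{Fractional Diffusion and Extension Problems}

The operator $(-\Delta)^{1/2}$ maps the boundary value of a harmonic function in a half-space to its outer normal derivative. Other powers of $-\Delta$ are obtained in the same way from a weighted elliptic equation \cite{CS}. In \cite{BGM}, this fact is used to derive a fractional diffusion equation on the boundary of a scattering half-space. Two features of that derivation matter here. First, the limit is taken in the variational form of a \emph{local} problem with one more variable, and the nonlocal operator is recognized only afterwards, as a Dirichlet-to-Neumann map. Second, the law of an almost perfectly reflecting wall is rewritten as a relation between the wall value and the net flux, which passes to the limit without any boundary layer analysis.

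There are no heavy tails in \cite{BGM}, and the extension variable is the distance to the wall. In our problem the extension variable is a rescaled \emph{velocity}, and the Dirichlet and Neumann data are taken at zero velocity. This rescaling appears, on the Fourier side, in \cite{LP,BM}. Our main task is to control the extension problem near zero velocity without the Fourier transform.

\subsection{The Model}

Let $\Omega\subset\bR^d$, $d\ge1$, be a bounded Lipschitz domain with outer unit normal $n$. Set
$$
\Gamma:=\dO\times\bR^d,\qquad\Gamma_\pm:=\{(x,v)\in\Gamma:\pm v\cdot n>0\},\qquad v^\sharp:=v-2(v\cdot n)n .
$$
The equilibrium is the probability density
$$
F(v):=c_0(1+|v|^2)^{-(d+\alpha)/2},\qquad 0<\alpha<4 .
$$
The medium is described by a measurable field $\sigma(x)$ of symmetric matrices such that
\begin{equation}\label{Ell}
\sigma_0 I\le\sigma(x)\le\sigma_0^{-1}I\quad\text{a.e. in }\Omega,\qquad\sigma_0>0 .
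\end{equation}
We write the distribution function as $f=Fg$. With Knudsen number $\eps\in(0,1]$ and $\gamma:=(\alpha+2)/3$, the function $g$ solves
\begin{equation}\label{Evol}
\eps^\gamma\partial_tg+\eps v\cdot\nabla_xg=F^{-1}\Div_v(F\sigma(x)\nabla_vg)\quad\text{in }\Omega\times\bR^d .
\end{equation}
At the wall, a fraction $1-a(x)$ of the particles is reflected specularly, where $a:\dO\to[0,1]$ is measurable:
\begin{equation}\label{Wall}
g(x,v)=(1-a(x))g(x,v^\sharp)+a(x)w(x)\quad\text{on }\Gamma_- .
\end{equation}

\subsection{Scaling and Other Assumptions}

We consider three kinds of walls. Here $a_0>0$ is a constant.

\smallskip
\noindent (W1) Specular wall: $a=0$ and $w=0$.

\noindent (W2) Partly or totally absorbing wall: $a\ge a_0$ and $w=0$.

\noindent (W3) Maxwell wall: $\alpha>1$, $a\ge a_0$, and, for some $0\le\kappa\in L^\infty(\dO)$,
$$
w(x)=\frac{\int g(x,v)(v\cdot n)_+F\dd v}{\kappa(x)\eps^{\gamma-1}+\int(v\cdot n)_+F\dd v}.
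$$

\smallskip
The condition $\alpha>1$, that is $\gamma>1$, is needed for the flux of $F$ to be finite. The case $\kappa=0$ is Maxwell's accommodation condition, and $\kappa>0$ is the analogue of the high albedo wall of \cite{BGM}. In cases (W1) and (W2) we set $\kappa:=0$.

Let $V:=H^1_0(\Omega)$ in case (W2), and $V:=H^1(\Omega)$ otherwise. The real interpolation space
$$
V_\gamma:=(L^2(\Omega),V)_{\gamma/2,2}
$$
is $H^{\gamma/2}(\Omega)$ in cases (W1) and (W3). In case (W2), it consists of the functions whose extension by $0$ belongs to $H^{\gamma/2}(\bR^d)$.

We set $\la g\ra:=\int gF\dd v$ and $\fH:=L^2(\Omega\times\bR^d;F\dd x\dd v)$, and regard $L^2(\Omega)$ as a subspace of $\fH$. The norm and inner product of $\fH$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and $\|\cdot\|_\dO$ is the norm of $L^2(\dO)$. Unless stated otherwise, constants depend only on $\Omega,\alpha,\sigma_0,a_0$ and $\|\kappa\|_\infty$.

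The Laplace transform in time turns \eqref{Evol} into
\begin{equation}\label{Stat}
\lambda g+\eps^{1-\gamma}v\cdot\nabla_xg-\eps^{-\gamma}F^{-1}\Div_v(F\sigma\nabla_vg)=S(x,v),\qquad\lambda>0 .
\end{equation}
Most of our work concerns \eqref{Stat} with the boundary condition \eqref{Wall}.

\section{Main Result}

\subsection{Heuristic approach}

A particle of large speed $r$ keeps a comparable speed over a distance of order $r^3$. Macroscopic displacements are therefore due to speeds of order $\eps^{-1/3}$. Set
$$
\delta:=\eps^{1/3},\quad\eta:=\delta v,\quad\phi(x,\eta):=g(x,\eta/\delta),\quad m_\delta(\eta):=c_0(\delta^2+|\eta|^2)^{-(d+\alpha)/2}.
$$
Then $F\dd v=\delta^\alpha m_\delta\dd\eta$, and \eqref{Stat} is equivalent to
\begin{equation}\label{Resc}
m_\delta\,\eta\cdot\nabla_x\phi-\Div_\eta(m_\delta\sigma\nabla_\eta\phi)=\delta^\alpha m_\delta\,u,\qquad u:=S(x,\eta/\delta)-\lambda\phi .
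\end{equation}
Set $h:=\phi-w$ on $\Gamma_+$ and $\phi^\sharp(x,\eta):=\phi(x,\eta^\sharp)$. The boundary condition \eqref{Wall} reads
\begin{equation}\label{Wall2}
\phi^\sharp=w+(1-a)h\quad\text{on }\Gamma_+ .
\end{equation}
In case (W3), we follow \cite{BGM} and write the definition of $w$ as a flux relation:
\begin{equation}\label{Flux}
\int h\,(\eta\cdot n)_+m_\delta\dd\eta=\kappa w\quad\text{on }\dO .
\end{equation}

As $\delta\to0$, the probability density $\delta^\alpha m_\delta$ concentrates at $\eta=0$. The weight $m_0=c_0|\eta|^{-d-\alpha}$ is so singular that a function of finite energy has a value $\rho(x)$ at $\eta=0$. Hence we expect that
$$
m_0\,\eta\cdot\nabla_x\phi=\Div_\eta(m_0\sigma\nabla_\eta\phi)\quad\text{for }\eta\ne0,\qquad\phi(x,0)=\rho(x),
$$
and that $\lambda\rho+A\rho=\la S\ra$, where
$$
A\rho(x)=-\lim_{r\to0}\int_{|\eta|=r}m_0\,\sigma(x)\nabla_\eta\phi\cdot\frac\eta{|\eta|}\dd s(\eta).
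$$
If $\Omega=\bR^d$ and $\sigma=I$, this problem is invariant under rigid motions and under $(x,\eta)\mapsto(s^3x,s\eta)$. This forces $A$ to be a multiple of $(-\Delta)^{\gamma/2}$, in agreement with the known results.

\subsection{The Limit Theorem}

We now make these notions precise. Let $U_\delta:=\bR^d$ for $\delta>0$, and $U_0:=\bR^d\setminus\{0\}$. The sign $\iint$ denotes integration on $\Omega\times U_\delta$.

For $0\le\delta\le1$, a \emph{solution} of \eqref{Resc} is a bounded function $\phi$ with $\nabla_\eta\phi\in L^2(m_\delta\dd x\dd\eta)$, together with a bounded function on $\Gamma$, called its trace and also written $\phi$, such that
\begin{equation}\label{Weak}
\iint(\sigma\nabla_\eta\phi\cdot\nabla_\eta\psi-\phi\,\eta\cdot\nabla_x\psi)m_\delta+\int_\Gamma\phi\psi\,\eta\cdot n\,m_\delta=\iint u\psi\,\delta^\alpha m_\delta
\end{equation}
for all $\psi\in C^1_c(\overline\Omega\times U_\delta)$. The right hand side is $0$ if $\delta=0$. For $\delta>0$ this defines the solutions of \eqref{Stat}, and we let $\rho(x)$ be the Lebesgue mean of $\phi(x,\cdot)$ on $\{|\eta|<2\delta\}$. For all $\delta\ge0$, set
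\begin{equation}\label{DefN}
N^2:=\iint\Big(|\nabla_\eta\phi|^2+\frac{|\phi-\rho|^2}{\delta^2+|\eta|^2}\Big)m_\delta+\int_{\Gamma_+}ah^2\,\eta\cdot n\,m_\delta .
\end{equation}

An \emph{extension} of $\rho\in L^\infty(\Omega)$ is a solution $\phi$ of \eqref{Resc} with $\delta=0$, together with $w\in L^\infty(\dO)$, such that \eqref{Wall2} holds and $N<\infty$. In cases (W1) and (W2) we require $w=0$.

Fix a smooth radial function $0\le\chi\le1$, equal to $1$ for $|\eta|\le1$ and to $0$ for $|\eta|\ge2$, and let $\chi_\mu:=\chi(\cdot/\mu)$. Set
\begin{align*}
\cB(\phi;y)&:=\iint y\,\sigma\nabla_\eta\phi\cdot\nabla\chi_\mu\,m_\delta,\\
\cI(\phi;\zeta)&:=\iint(\phi-\rho)\chi_\mu\,\eta\cdot\nabla\zeta\,m_\delta,\\
\cT(\phi;z)&:=\int_{\Gamma_+}azh\,(1-\chi_\mu)\,\eta\cdot n\,m_\delta,
\end{align*}
and, for $\zeta\in V$,
\begin{equation}\label{DefLam}
\Lambda_\mu(\phi;\zeta):=\cB(\phi;\zeta)-\cI(\phi;\zeta)-\cT(\phi;\zeta)+\int_\dO a\kappa w\zeta .
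\end{equation}
The integral $\cI$ converges if $N<\infty$, because $\alpha<4$. The integral $\cT$ converges in case (W3), because $\alpha>1$. In cases (W1) and (W2), we shall only use $\cT(\phi;z)$ with $az=0$, and then it vanishes.

For an extension, $\Lambda_\mu$ does not depend on $\mu$, as one sees by taking $\psi=(\chi_\mu-\chi_{\mu'})\zeta$ in \eqref{Weak}. Let $\cC$ be the space of those $\rho\in L^\infty(\Omega)$ having an extension such that
$$
\Lambda_\mu(\phi;\zeta)=(A\rho,\zeta)\quad\text{for all }\zeta\in V,\qquad\text{for some }A\rho\in L^\infty(\Omega).
$$
Letting $\mu\to0$ gives a weak form of the formula for $A\rho$ found above. In case (W3), letting $\mu\to\infty$ gives a weak form of
$$
A\rho=\Div\mathbf j\ \text{ in }\Omega,\qquad\mathbf j\cdot n=a\kappa w\ \text{ on }\dO,\qquad\text{where }\ \mathbf j:=\int\eta(\phi-\rho)m_0\dd\eta .
$$

\begin{Thm}\label{T}
Assume \eqref{Ell} and one of (W1), (W2), (W3).

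\smallskip
\noindent
(a) For $\eps\in(0,1]$, $\lambda>0$ and $S\in L^\infty(\Omega\times\bR^d)$, the problem \eqref{Stat}, \eqref{Wall} has a unique solution $g$, and $\lambda\|g\|_\infty\le\|S\|_\infty$. One has $g=(\lambda+B_\eps)^{-1}S$, where $-B_\eps$ generates a strongly continuous semigroup of positive contractions on $\fH$.

\smallskip
\noindent
(b) Each $\rho\in L^\infty(\Omega)$ has at most one extension. In case (W3), $w$ is then the trace of $\rho$. The Dirichlet-to-Neumann map $A:\cC\to L^2(\Omega)$ is essentially self-adjoint and nonnegative. Its closure $A_\sigma$ satisfies $D(A_\sigma^{1/2})=V_\gamma$, with
$$
C^{-1}\|\rho\|_{V_\gamma}\le\|(1+A_\sigma)^{1/2}\rho\|\le C\|\rho\|_{V_\gamma}.
$$

\noindent
(c) There are $C,\theta>0$, depending on $\sigma$ only through $\sigma_0$, such that
\begin{equation}\label{Rate1}
\|(1+B_\eps)^{-1}S-(1+A_\sigma)^{-1}\la S\ra\|\le C\eps^\theta\|S\|_\infty
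\end{equation}
for all $S\in L^\infty(\Omega\times\bR^d)$, and
\begin{equation}\label{Rate2}
\|e^{-tB_\eps}\rho^{in}-e^{-tA_\sigma}\rho^{in}\|\le C(1+t)\eps^{\theta/5}\big(\|\rho^{in}\|_\infty+\|\rho^{in}\|_{V_\gamma}\big)
\end{equation}
for all $t\ge0$ and $\rho^{in}\in V_\gamma\cap L^\infty(\Omega)$.

\smallskip
\noindent
(d) Let $\sigma_\eps$ satisfy \eqref{Ell} and converge to $\sigma$ in $L^\infty(\Omega)$ weak-$*$ as $\eps\to0$. Define $B_\eps$ with the matrix $\sigma_\eps$. Then, for each $g^{in}\in\fH$,
$$
e^{-tB_\eps}g^{in}\to e^{-tA_\sigma}\la g^{in}\ra\quad\text{strongly in }\fH,
$$
locally uniformly in $t>0$. If $g^{in}$ does not depend on $v$, the convergence is locally uniform in $t\ge0$.
\end{Thm}

By the solution of \eqref{Evol}, \eqref{Wall} with initial data $g^{in}$ we mean $e^{-tB_\eps}g^{in}$. Any bounded weak solution with bounded traces and square integrable $\nabla_vg$ coincides with it, since its Laplace transform solves \eqref{Stat}.

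Statement (d) includes the case $\sigma_\eps=\sigma$. It assumes neither periodicity nor any relation between $\eps$ and the scale of the oscillations. This is specific to the fractional regime. For $\alpha>4$ and a fixed scalar $\sigma$, the limiting diffusivity is proportional to $1/\sigma$, and its homogenization is not determined by the weak limit of $\sigma$ when $d\ge2$.

\section{Proof of Theorem \ref{T}}

Steps 1 and 2 concern the kinetic problem, and Step 3 constructs solutions of the limit problem. Steps 4 to 6 contain the main argument: we cut the velocity space at $|\eta|\sim\mu$, and replace the solution for smaller velocities by an $H^1$ function of $x$. The remaining statements are deduced in Steps 7 and 8.

\subsection{Step 1}

We first need Green's formula for products. Let $U\subset\bR^d$ be open. Let $\cW(U)$ be the set of bounded functions $\phi\in L^2(\Omega;H^1_{loc}(U))$ such that $\eta\cdot\nabla_x\phi\in L^2(\Omega;H^{-1}_{loc}(U))$, and which have a bounded trace on $\dO\times U$ in the sense that
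\begin{equation}\label{Green1}
[\eta\cdot\nabla_x\phi,\psi]+\iint\phi\,\eta\cdot\nabla_x\psi=\int_\Gamma\phi\psi\,\eta\cdot n,\qquad\psi\in C^1_c(\overline\Omega\times U).
\end{equation}
Here $[\cdot,\cdot]$ is the duality between $L^2H^{-1}$ and $L^2H^1$. Solutions of \eqref{Resc} belong to $\cW(U_\delta)$, because $m_\delta$ is smooth and positive on $U_\delta$. So do the elements of $H^1(\Omega)\cap L^\infty(\Omega)$.

\begin{Lem}\label{L-Green}
If $\phi_1,\phi_2\in\cW(U)$ and $\psi\in C^1_c(\overline\Omega\times U)$, then
$$
[\eta\cdot\nabla_x\phi_1,\phi_2\psi]+[\eta\cdot\nabla_x\phi_2,\phi_1\psi]+\iint\phi_1\phi_2\,\eta\cdot\nabla_x\psi=\int_\Gamma\phi_1\phi_2\psi\,\eta\cdot n .
$$
\end{Lem}

\begin{proof}
We use a shifted mollification, as in kinetic trace theory (see \cite{Mi}). By a partition of unity, we may assume that $\psi$ is supported in $O\times U$, where $O$ is a ball such that $(\overline\Omega\cap O)+Z\subset\Omega$ for some truncated open cone $Z$. For $\phi\in\cW(U)$, set
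$$
\phi^k(x,\eta):=\int\phi(x+y/k,\eta)\omega(y)\dd y,
$$
where $\omega\in C_c^\infty(Z)$ is a probability density. Then $\phi^k$ is smooth in $x$ up to the boundary, and $|\phi^k|\le\|\phi\|_\infty$. On $\Omega\cap O$, one has $\phi^k\to\phi$ in $L^2H^1_{loc}$ and $\eta\cdot\nabla_x\phi^k\to\eta\cdot\nabla_x\phi$ in $L^2H^{-1}_{loc}$.

The formula of the lemma holds for the mollified functions. Applied to $\phi^k-\phi^l$, it gives
$$
\int_\Gamma(\phi^k-\phi^l)^2\Psi\,\eta\cdot n\to0\quad\text{as }k,l\to\infty,\qquad\Psi\in C^1_c(O\times U).
$$
Since the $\phi^k$ are uniformly bounded, this remains true for every bounded measurable $\Psi$ with compact support in $O\times U$. Taking $\Psi=\operatorname{sign}(\eta\cdot n)$ on a compact set shows that the traces of $\phi^k$ converge in $L^2_{loc}(|\eta\cdot n|)$. By \eqref{Green1}, their limit is the trace of $\phi$. We can now pass to the limit in the formula for $\phi_1^k$ and $\phi_2^k$.
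\end{proof}

Let $(\phi,w)$ and $(\phi',w')$ satisfy \eqref{Wall2}, and set $\check\phi'(x,\eta):=\phi'(x,-\eta)$. Direct computation gives, on $\Gamma_+$,
\begin{equation}\label{Alg}
\begin{gathered}
\phi-\phi^\sharp=ah,\qquad\phi^2-(\phi^\sharp)^2=2awh+a(2-a)h^2,\\
\phi\check\phi'-(\phi\check\phi')^\sharp=a\big(w'h(x,\eta)-wh'(x,-\eta^\sharp)\big).
\end{gathered}
\end{equation}
The map $\eta\mapsto-\eta^\sharp$ preserves $\Gamma_+$, $|\eta|$ and $\eta\cdot n$.

We shall also use Hardy's inequality: for $0<R\le\infty$,
\begin{equation}\label{Hardy}
\int_0^Ry(r)^2r^{-\alpha-3}\dd r\le\frac4{(\alpha+2)^2}\int_0^Ry'(r)^2r^{-\alpha-1}\dd r
\end{equation}
whenever the left hand side is finite. Define the energy
$$
\cE:=\iint\sigma\nabla_\eta\phi\cdot\nabla_\eta\phi\,m_\delta+\frac12\int_{\Gamma_+}a(2-a)h^2\,\eta\cdot n\,m_\delta+\int_\dO a\kappa w^2 .
$$
Then
\begin{equation}\label{NE}
N^2\le C\cE .
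\end{equation}
For an extension, this follows from \eqref{Hardy} along rays. For $\delta>0$, reduce to $\delta=1$ by scaling, use the Poincar\'e inequality on $\{|\eta|<2\}$, and apply \eqref{Hardy} along rays to $(1-\chi)(\phi-\rho)$.

\subsection{Step 2}

We prove (a). In this step $\delta>0$ is fixed. Set $\eta_k:=\eta\min(1,k/|\eta|)$. Let $\cK_k\phi:=(1-a)\phi^\sharp+aw_k$ on $\Gamma_-$, where $w_k=0$ in cases (W1), (W2), and $w_k$ is defined by \eqref{Flux} with $\eta_k\cdot n$ in place of $\eta\cdot n$ in case (W3). The operator $\cK_k$ is order preserving, and $\cK_k1\le1$. By Jensen's inequality, it is a contraction from $L^2(\Gamma_+)$ to $L^2(\Gamma_-)$ for the measure $|\eta_k\cdot n|m_\delta$. Denote the norms of these spaces by $|\cdot|_\pm$.

The bilinear form
\begin{align*}
\mathfrak b_k(\phi,\psi):={}&\iint\big(\lambda\delta^\alpha\phi\psi+k^{-1}\nabla_x\phi\cdot\nabla_x\psi+\sigma\nabla_\eta\phi\cdot\nabla_\eta\psi\big)m_\delta\\
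&+\iint\psi\,\eta_k\cdot\nabla_x\phi\,m_\delta+\int_{\Gamma_-}(\phi-\cK_k\phi)\psi\,|\eta_k\cdot n|m_\delta
\end{align*}
is bounded on $H^1(\Omega\times\bR^d;m_\delta)$. It is coercive, because for $\psi=\phi$ the second line equals
$$
\tfrac12|\phi-\cK_k\phi|_-^2+\tfrac12\big(|\phi|_+^2-|\cK_k\phi|_-^2\big)\ge0 .
$$
Let $\phi_k$ solve $\mathfrak b_k(\phi_k,\psi)=\iint S\psi\,\delta^\alpha m_\delta$ for all $\psi$. Take $\psi=(\phi_k-L)_+$ with $L:=\|S_+\|_\infty/\lambda$. Since $\cK_k\phi_k\le L+\cK_k\psi$, we get
$$
\mathfrak b_k(\psi,\psi)\le\iint(S-\lambda L)\psi\,\delta^\alpha m_\delta\le0 .
$$
Hence $\phi_k\le L$, and likewise $\phi_k\ge-\|S_-\|_\infty/\lambda$. Moreover $\nabla_\eta\phi_k$ and $k^{-1/2}\nabla_x\phi_k$ are bounded in $L^2(m_\delta)$.

Along a subsequence, $\phi_k$, its trace on $\Gamma_+$, and $\cK_k\phi_k$ converge weak-$*$ in $L^\infty$. Integrating the transport term by parts and letting $k\to\infty$, we obtain \eqref{Weak}, \eqref{Wall2} and, in case (W3), \eqref{Flux}. This proves existence, positivity and the $L^\infty$ bound.

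Now let $\phi$ be any solution. Apply Lemma \ref{L-Green} with $\phi_1=\phi_2=\phi$ and $\psi=\chi_Rm_\delta$, and let $R\to\infty$. The term containing $\nabla\chi_R$ tends to $0$ since $\phi$ is bounded. By \eqref{Alg} and \eqref{Flux},
\begin{equation}\label{Energy}
\lambda\|g\|^2+\cE=(S,g).
\end{equation}
This implies uniqueness and $\lambda\|g\|\le\|S\|$. The maps $S\mapsto g$ thus extend to $\fH$, and they satisfy the resolvent identity by uniqueness. By \eqref{Weak} and \eqref{Energy}, $\lambda g\to S$ weakly as $\lambda\to\infty$. So these maps are injective with dense range, and the Hille-Yosida theorem completes the proof of (a). The semigroup is also a contraction for the $L^\infty$ norm.

Three further facts will be needed. First, let $\cJ g(x,v):=g(x,-v)$. Apply Lemma \ref{L-Green} to $\phi$ and $\check\phi'$, for two solutions with sources $S$ and $S'$. The boundary term vanishes by \eqref{Alg} and \eqref{Flux}, so that $(S,\cJ g')=(\cJ S',g)$. In other words
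\begin{equation}\label{Adj}
B_\eps^*=\cJ B_\eps\cJ .
\end{equation}
Second, take $\psi=\chi_\mu\zeta$ in \eqref{Weak}, and use $\int\eta\chi_\mu m_\delta\dd\eta=0$, \eqref{Alg} and \eqref{Flux}. By density, we obtain
\begin{equation}\label{Bal}
\Lambda_\mu(\phi;\zeta)=\iint u\,\chi_\mu\zeta\,\delta^\alpha m_\delta,\qquad\zeta\in V,\ \mu>0 .
\end{equation}
Third, splitting the integral at $|\eta|=1$ gives
\begin{equation}\label{Micro}
\|g-\rho\|^2=\iint|\phi-\rho|^2\delta^\alpha m_\delta\le C\delta^\alpha\big(N^2+\|\phi\|_\infty^2\big).
\end{equation}

\subsection{Step 3}

Fix $\lambda>0$ and a bounded $S$. Let $\delta_k\to0$, let $\sigma_k$ satisfy \eqref{Ell} and converge weak-$*$ to $\sigma$, and let $\phi_k$ be the corresponding solutions. By Step 2 and \eqref{NE}, the quantities $N_k$ are bounded.

Along a subsequence, $\phi_k$, its trace, $\rho_k$ and $w_k$ converge weak-$*$ in $L^\infty$. Their limits $\phi,\rho,w$ are bounded by $\|S\|_\infty/\lambda$ and satisfy \eqref{Wall2}. Since $m_{\delta_k}\to m_0$ locally uniformly in $U_0$, weak lower semicontinuity gives $N<\infty$.

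We use the following velocity averaging theorem \cite{DL}. If $f_k$ is bounded in $L^2_{loc}$ and $\eta\cdot\nabla_xf_k$ is bounded in $L^2_{loc}(\dd x;H^{-1}_{loc}(\dd\eta))$, then $\int f_k\psi(\eta)\dd\eta$ is bounded in $H^{1/4}_{loc}$ for each smooth compactly supported $\psi$. Apply it to $f_k=m_{\delta_k}\phi_k$ on $\Omega\times U_0$. As $\phi_k$ is bounded, we find that
$$
\int\phi_k\psi\dd\eta\to\int\phi\psi\dd\eta\quad\text{strongly in }L^2(\Omega),\qquad\psi\in C_c^\infty(U_0).
$$
The matrices $\sigma_k$ do not depend on $\eta$. Hence $\sigma_k\phi_k\to\sigma\phi$ weak-$*$, and, after differentiation in $\eta$,
$$
\sigma_k\nabla_\eta\phi_k\to\sigma\nabla_\eta\phi\quad\text{weakly in }L^2(\Omega;L^2_{loc}(U_0)).
$$
We can therefore pass to the limit in \eqref{Weak}, and $\phi$ is an extension of $\rho$.

Next we pass to the limit in \eqref{Bal}. The term $\cB$ involves only a compact subset of $U_0$. In $\cT$ and in case (W3), the weights $(1-\chi_\mu)|\eta|m_{\delta_k}$ converge in $L^1$. In $\cI$, the contribution of $\{|\eta|<r\}$ is at most $CN_kr^{(4-\alpha)/2}\|\nabla\zeta\|$ as soon as $\delta_k\le r$, by the Cauchy-Schwarz inequality. By \eqref{Micro}, the right hand side of \eqref{Bal} tends to $(\la S\ra-\lambda\rho,\zeta)$. Thus
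\begin{equation}\label{Lim}
\rho\in\cC,\qquad\lambda\rho+A\rho=\la S\ra .
\end{equation}
Taking $\sigma_k=\sigma$ shows that \eqref{Lim} has a solution for every $\sigma$ satisfying \eqref{Ell}.

\subsection{Step 4}

In this step, $\phi$ is either a solution from Step 2, with $\delta>0$, or an extension, with $\delta=0$. For $j\in\bZ$, set
$$
\mu_j:=2^{-j},\qquad\ell_j:=\mu_j^3,\qquad Y_j:=\{\mu_j<|\eta|\le2\mu_j\}.
$$
Let $e_j^2$ be the contribution of the shell $Y_j$ to \eqref{DefN}, so that $\sum e_j^2=N^2$. Fix $c>0$ such that $2c\le\min(2,4-\alpha)$, and also $2c\le\alpha-1$ in case (W3). Set $M:=\|\rho\|+\|S-\lambda g\|$ if $\delta>0$, and $M:=\|\rho\|$ if $\delta=0$. For $j\ge0$, define
$$
E_j:=\sum_{i\in\bZ}2^{-c|i-j|}e_i+2^{-cj}M,\qquad\text{so that}\quad\sum_{j\ge0}E_j^2\le C(N^2+M^2).
$$

Let $j\ge0$ be such that $\delta\le\mu_j$, and write $\mu=\mu_j$, $\ell=\ell_j$. Observe that
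$$
\ell^{\gamma}=\mu^{\alpha+2},\qquad\ell^{2-\gamma}=\mu^{4-\alpha},\qquad\ell^{1-\gamma}=\mu^{1-\alpha}.
$$
For $i\ge j$ one has
$$
\int_{Y_i}|\eta|^2(\delta^2+|\eta|^2)m_\delta\le C\mu_i^{d+2}\max(\mu_i,\delta)^{2-d-\alpha}\le C(\mu_i/\mu)^{2c}\mu^{4-\alpha},
$$
while $\int_{Y_i}|\eta|m_\delta\le C\mu_i^{1-\alpha}$ for all $i$. The Cauchy-Schwarz inequality on each shell then gives
\begin{equation}\label{Est}
\begin{aligned}
|\cI(\phi;\zeta)|&\le CE_j\,\ell^{1-\gamma/2}\|\nabla\zeta\|,\\
|\cB(\phi;y)|&\le CE_j\Big(\mu^{-2}\int_{\Omega\times Y_j}y^2m_\delta\Big)^{1/2},\\
|\cT(\phi;z)|&\le CE_j\,\ell^{(1-\gamma)/2}\|z\|_\dO\qquad\text{in case (W3)}.
\end{aligned}
\end{equation}
In particular $|\cB(\phi;\zeta)|\le CE_j\ell^{-\gamma/2}\|\zeta\|$ if $\zeta$ depends only on $x$.

The next lemma says that the velocities of size $\mu$ control $\rho$ at the spatial scale $\mu^3$.

\begin{Lem}\label{L-Shell}
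If $j\ge0$ and $\delta\le\mu_j$, there is $\zeta_j\in V$ such that $\|\zeta_j\|_\infty\le\|\rho\|_\infty$ and
\begin{equation}\label{Approx}
\ell_j^{-\gamma/2}\|\rho-\zeta_j\|+\ell_j^{1-\gamma/2}\|\zeta_j\|_{H^1}+\ell_j^{(1-\gamma)/2}\|\sqrt a\,(w-\zeta_j)\|_\dO\le CE_j .
\end{equation}
Consequently
\begin{equation}\label{Approx2}
\int_{\Omega\times Y_j}|\phi-\zeta_j|^2m_\delta\le C\mu_j^2E_j^2 .
\end{equation}
\end{Lem}

\begin{proof}
Fix a nonzero function $0\le\vartheta\in C_c^\infty((1,2))$, and set $\vartheta_p(\eta):=\vartheta(|\eta|/\mu)\eta_p/\mu$ for $p=1,\ldots,d$. By symmetry, $\int\eta\,\vartheta_pm_\delta\dd\eta$ is $b$ times the $p$-th basis vector, where $b$ is comparable to $\ell^{1-\gamma}$. Multiplying \eqref{Resc} by $\vartheta_p$ and integrating in $\eta$ gives $\partial_p\rho=\Div G_p+H_p$ in $\Omega$, with
$$
G_p:=-\frac1b\int(\phi-\rho)\eta\,\vartheta_pm_\delta\dd\eta,\qquad H_p:=\frac1b\int\big(\delta^\alpha u\vartheta_p-\sigma\nabla_\eta\phi\cdot\nabla\vartheta_p\big)m_\delta\dd\eta .
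$$
By the Cauchy-Schwarz inequality,
$$
\|G_p\|\le C\ell^{\gamma/2}e_j,\qquad\|H_p\|\le C\ell^{\gamma/2-1}(e_j+\ell^{\gamma/2}M)\le C\ell^{\gamma/2-1}E_j .
$$

We now use a result of Costabel and McIntosh \cite[\S\S3.2--3.3]{CM}. If a bounded domain $D$ is star-shaped with respect to a ball, there are $\omega\in C_c^\infty(D)$ and an operator $\cP$, bounded from $H^s(D)^d$ to $H^{s+1}(D)$ for all $s\in\bR$, such that $\cP\nabla\rho=\rho-\int\omega\rho$. Cover $\overline\Omega$ by finitely many open sets whose intersections with $\Omega$ are of this kind. Let $(\varphi_k)$ be a subordinate partition of unity, and set
$$
\zeta:=\sum_k\varphi_k\Big(\cP_kH+\int\omega_k\rho\Big),\qquad\text{so that}\quad\rho-\zeta=\sum_k\varphi_k\cP_k(\Div G_p)_{1\le p\le d}.
$$
The cases $s=-1$ and $s=0$ give
$$
\|\rho-\zeta\|\le C\ell^{\gamma/2}E_j,\qquad\|\zeta\|_{H^1}\le C(\|H\|+\|\rho\|)\le C\ell^{\gamma/2-1}E_j .
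$$
Truncating $\zeta$ at $\pm\|\rho\|_\infty$ preserves these bounds. The first one implies \eqref{Approx2} for $\zeta$. This finishes the proof in case (W1).

Assume now that $a\ge a_0$. Since $\Omega$ is Lipschitz, there is a smooth vector field $\xi$ such that $\xi\cdot n\ge1$ a.e. on $\dO$. Set $\psi:=\sum_p\xi_p(x)\vartheta_p(\eta)$ and $y:=\phi-\zeta$. Lemma \ref{L-Green}, with test function $\psi m_\delta$, gives
\begin{align*}
\int_\Gamma y^2\psi\,\eta\cdot n\,m_\delta=\iint\Big(&y^2\eta\cdot\nabla_x\psi-2\sigma\nabla_\eta\phi\cdot\nabla_\eta(y\psi)\\
&+2\delta^\alpha uy\psi-2y\psi\,\eta\cdot\nabla\zeta\Big)m_\delta .
\end{align*}
By \eqref{Approx2}, the four terms on the right are bounded by constant multiples of
$$
\ell E_j^2,\qquad E_j^2,\qquad\ell^{\gamma/2}ME_j,\qquad\ell^{1-\gamma/2}\|\nabla\zeta\|E_j,
$$
and hence by $CE_j^2$. On $\Gamma$, write $y=z+(\phi-w)$ with $z:=w-\zeta$. By \eqref{Wall2}, the integral of $|\phi-w|^2|\eta\cdot n|m_\delta$ over $\dO\times Y_j$ is at most $2e_j^2/a_0$. Also $\int\psi\,\eta\cdot n\,m_\delta\dd\eta=b\,\xi\cdot n\ge b$. So the left hand side is at least
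$$
b\|z\|_\dO^2-Cb^{1/2}\|z\|_\dO\,e_j-Ce_j^2 .
$$
Hence $b\|z\|_\dO^2\le CE_j^2$, which finishes the proof in case (W3).

In case (W2) one has $w=0$, and the standard inequality in a boundary strip gives
$$
\int_{\dist(x,\dO)<\ell}\zeta^2\le C\big(\ell\|\zeta\|_\dO^2+\ell^2\|\zeta\|_{H^1}^2\big)\le C\ell^\gamma E_j^2 .
$$
Therefore $\zeta_j:=\zeta\min(1,\dist(x,\dO)/\ell)\in H^1_0(\Omega)$ satisfies \eqref{Approx}.
\end{proof}

For an extension, the lemma applies to all $j\ge0$. The $K$-method of interpolation \cite[Chapter 3]{BL} then gives
\begin{equation}\label{Reg}
\|\rho\|_{V_\gamma}\le C(N+\|\rho\|).
\end{equation}
In case (W3), pick $s\in(\frac12,\frac\gamma2)$. By \eqref{Approx} and interpolation, $\|\zeta_{j+1}-\zeta_j\|_{H^s}\le C\ell_j^{\gamma/2-s}(N+M)$. Thus $\zeta_j\to\rho$ in $H^s(\Omega)$, while $\zeta_j\to w$ in $L^2(\dO)$. Hence $w$ is the trace of $\rho$.

\subsection{Step 5}

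Let $\phi$ be an extension of $\rho$, and let $\mu=\mu_j$ with $j\ge0$. Define $\cE_j$ by inserting the factor $1-\chi_\mu$ in the first two integrals defining $\cE$. Apply Lemma \ref{L-Green} with $\phi_1=\phi_2=\phi$ and $\psi=(1-\chi_\mu)\chi_Rm_0$, and let $R\to\infty$. By \eqref{Alg},
\begin{equation}\label{Outer}
\cE_j=\cB(\phi;\phi)-\cT(\phi;w)+\int_\dO a\kappa w^2 .
\end{equation}
If $\rho=0$, then $w=0$ by Step 4, and $\cE_j\le Ce_j^2\to0$. Thus $\cE=0$, and $\phi=0$ by \eqref{NE}. This proves that extensions are unique, so that $A$ is well defined.

Assume now that $\rho\in\cC$. Subtracting \eqref{DefLam} with $\zeta=\zeta_j$ from \eqref{Outer}, we get
$$
\cE_j-(A\rho,\zeta_j)=\cB(\phi;\phi-\zeta_j)+\cI(\phi;\zeta_j)-\cT(\phi;w-\zeta_j)+\int_\dO a\kappa w(w-\zeta_j).
$$
By \eqref{Est} and Lemma \ref{L-Shell},
\begin{equation}\label{Cacc}
|\cE_j-(A\rho,\rho)|\le CE_j^2+C2^{-cj}E_j\big(\|A\rho\|+\cE^{1/2}\big).
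\end{equation}
Since $E_j\to0$, this yields the energy identity
\begin{equation}\label{Energy0}
(A\rho,\rho)=\cE .
\end{equation}
So the solution of \eqref{Lim} is unique. It is therefore the one found in Step 3, and $\rho,\phi,w$ are bounded by $\|S\|_\infty/\lambda$.

We now show that the energy near $\eta=0$ decays like a power, by a form of Widman's hole-filling argument \cite{Wi}.

\begin{Lem}\label{L-Decay}
There are $C,\tau>0$ such that $E_j\le C2^{-\tau j}$ for all $j\ge0$, whenever $\rho\in\cC$ and $\|\rho+A\rho\|_\infty\le1$.
\end{Lem}

\begin{proof}
By \eqref{Energy0} and \eqref{NE}, the quantities $\cE$, $N$, $\|\rho\|$ and $\|A\rho\|$ are bounded by $C$. Since $\chi_{\mu_j}=1$ on the shells $Y_i$ with $i>j$, Hardy's inequality \eqref{Hardy} with $R=\mu_j$ gives $\sum_{i>j}e_i^2\le C(\cE-\cE_j)$. By \eqref{Cacc} and \eqref{Energy0},
$$
\sum_{i>j}e_i^2\le C\big(E_j^2+2^{-2cj}\big)\le C\sum_{i\in\bZ}2^{-c|i-j|}e_i^2+C2^{-2cj},\qquad j\ge0 .
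$$
Let $0<\tau\le c/4$ and $k\ge1$, and set $X_k:=\sum_{i\in\bZ}2^{2\tau\min(i_+,k)}e_i^2<\infty$. Multiply the inequality above by $2^{2\tau j}$ and sum over $0\le j<k$. This gives
$$
\frac{X_k-N^2}{2^{2\tau}-1}\le C(X_k+1),
$$
with $C$ independent of $\tau$ and $k$. Choose $\tau$ so small that $C(2^{2\tau}-1)\le\frac12$. Then $X_k\le2N^2+1$ for all $k$. Thus $e_i\le C2^{-\tau i_+}$, and the bound on $E_j$ follows since $\tau<c$.
\end{proof}

\subsection{Step 6}

We compare the kinetic and limit problems by a reciprocity formula. Take $\lambda=1$. Let $\phi$ be the solution from Step 2 with source $S$ if $\delta>0$. If $\delta=0$, let it be the extension of the solution of \eqref{Lim}. Let $\rho'\in\cC$ solve $\rho'+A\rho'=S'$, and let $\phi'$ be its extension. Primes denote the quantities attached to $\phi'$.

Assume that $\|S\|_\infty\le1$ and $\|S'\|_\infty\le1$. Then $\phi,\rho,w,\zeta_j$ and their primed versions are bounded by $1$. Moreover $E_j\le C$ and $E_j'\le C2^{-\tau j}$. Fix $j\ge0$ with $\delta\le\mu:=\mu_j$, and set
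$$
\mathfrak r:=\delta^2\mu^{-5}+(\delta/\mu)^\alpha .
$$
Let $\cB_0$ and $\cT_0$ denote $\cB$ and $\cT$ computed with the weight $m_0$. The ratio $r:=m_0/m_\delta$ satisfies
$$
1\le r\le1+C\delta^2|\eta|^{-2},\qquad|\nabla\ln r|\le C\delta^2|\eta|^{-3}\qquad\text{for }|\eta|\ge\mu .
$$

The function $\check\phi'$ solves the adjoint equation $m_0\,\eta\cdot\nabla_x\check\phi'=-\Div_\eta(m_0\sigma\nabla_\eta\check\phi')$. Apply Lemma \ref{L-Green} to $\phi$ and $\check\phi'$ with $\psi=(1-\chi_\mu)\chi_Rm_0$, and let $R\to\infty$. The terms containing both $\nabla_\eta\phi$ and $\nabla_\eta\check\phi'$ cancel, because $\sigma$ is symmetric. By \eqref{Alg},
\begin{align*}
\cT_0(\phi;w')-\cT_0(\phi';w)={}&\cB_0(\phi;\check\phi')-\cB_0(\check\phi';\phi)\\
&+\iint(1-\chi_\mu)\check\phi'\big(\delta^\alpha u-\sigma\nabla_\eta\phi\cdot\nabla\ln r\big)m_0 .
\end{align*}
The last integral is bounded by $C(\delta/\mu)^\alpha+C\delta^2\mu^{-2}\ell_j^{-\gamma/2}$. This is at most $C\mathfrak r$, since $\ell_j^{-\gamma/2}\le\mu^{-3}$.

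By \eqref{Est}, replacing $m_\delta$ by $m_0$ in $\cB(\phi;\zeta_j')$ and $\cT(\phi;\zeta_j')$ also costs at most $C\mathfrak r$. Since $\chi$ is even, $\cB_0(\phi';\zeta_j)=\cB_0(\check\phi';\zeta_j)$. Combining these facts with \eqref{DefLam}, we obtain
\begin{align*}
\Lambda_\mu(\phi;\zeta_j')-\Lambda_\mu(\phi';\zeta_j)={}&\cB_0(\phi;\zeta_j'-\check\phi')-\cB_0(\check\phi';\zeta_j-\phi)\\
&-\cI(\phi;\zeta_j')+\cI(\phi';\zeta_j)\\
&-\cT_0(\phi;\zeta_j'-w')+\cT_0(\phi';\zeta_j-w)\\
&+\int_\dO a\kappa\big(w(\zeta_j'-w')-w'(\zeta_j-w)\big)+O(\mathfrak r).
\end{align*}
By \eqref{Est} and Lemma \ref{L-Shell}, the first three lines are bounded by $CE_jE_j'$, and the boundary integral by $C2^{-cj}$. Hence the right hand side is $O(\mu^\tau+\mathfrak r)$.

On the left hand side, \eqref{Approx} gives
$$
\Lambda_\mu(\phi';\zeta_j)=(S'-\rho',\rho)+O(\mu^\tau).
$$
Likewise, by \eqref{Bal} and \eqref{Micro} if $\delta>0$, and by \eqref{Lim} if $\delta=0$,
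$$
\Lambda_\mu(\phi;\zeta_j')=(\la S\ra-\rho,\rho')+O(\mu^\tau+\mathfrak r+\delta^{\alpha/2}).
$$
We conclude that
\begin{equation}\label{Recip}
|(\la S\ra,\rho')-(\rho,S')|\le C(\mu^\tau+\mathfrak r+\delta^{\alpha/2}).
\end{equation}

If $\delta=0$, letting $j\to\infty$ in \eqref{Recip} shows that $A$ is symmetric on $\cC$.

If $\delta>0$, choose $j$ such that $\delta^{1/3}\le\mu_j<2\delta^{1/3}$. The right hand side of \eqref{Recip} is then at most $C\eps^{2\theta}$ for some $\theta>0$. Let $\rho_0\in\cC$ solve $\rho_0+A\rho_0=\la S\ra$. By symmetry, $(\la S\ra,\rho')=(\rho_0,S')$. Taking the supremum over $S'$ gives $\|\rho-\rho_0\|_{L^1}\le C\eps^{2\theta}$. Since both functions are bounded by $1$, we get $\|\rho-\rho_0\|\le C\eps^\theta$. Together with \eqref{Micro}, and after decreasing $\theta$ if necessary, this gives
\begin{equation}\label{Rate0}
\|g-\rho_0\|\le C\eps^\theta\|S\|_\infty .
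\end{equation}

\subsection{Step 7}

We complete the proof of (b). Let $\rho\in\cC$ and $\zeta\in V$. Combine \eqref{DefLam} and \eqref{Est} with the trace inequality $\|\zeta\|_\dO\le C\ell^{-1/2}(\|\zeta\|+\ell\|\zeta\|_{H^1})$, valid for $\ell\le1$. We find that, for all $j\ge0$,
\begin{equation}\label{Dual}
|(A\rho,\zeta)|\le C\big(E_j+2^{-cj}\cE^{1/2}\big)\,\ell_j^{-\gamma/2}\big(\|\zeta\|+\ell_j\|\zeta\|_{H^1}\big).
\end{equation}

Let $\lambda\rho+A\rho=S\in L^\infty(\Omega)$ with $\lambda\ge1$. By \eqref{Energy0}, $\lambda\|\rho\|\le\|S\|$ and $\lambda\cE\le\|S\|^2$. Then \eqref{Dual} with $j=0$ shows that $\lambda\rho\to S$ weakly as $\lambda\to\infty$. Hence $\cC$ is dense in $L^2(\Omega)$.

The operator $A$ is thus densely defined, symmetric and nonnegative, and $1+A$ has range $L^\infty(\Omega)$. It is therefore essentially self-adjoint, and \eqref{Rate0} is \eqref{Rate1}. By Step 5, $\lambda(\lambda+A_\sigma)^{-1}$ is a contraction for the $L^\infty$ norm, and hence so is $e^{-tA_\sigma}$.

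By \eqref{Reg}, \eqref{NE} and \eqref{Energy0}, one has $\|\rho\|_{V_\gamma}\le C\|(1+A_\sigma)^{1/2}\rho\|$ on $\cC$. Since $\cC$ is a core, this holds on $D(A_\sigma^{1/2})$.

Conversely, let $\zeta\in V_\gamma$. By the $J$-method \cite[Chapter 3]{BL}, $\zeta=\sum_{j\ge0}z_j$ in $L^2(\Omega)$, with $z_j\in V$ and
$$
\sum_{j\ge0}\ell_j^{-\gamma}\big(\|z_j\|+\ell_j\|z_j\|_{H^1}\big)^2\le C\|\zeta\|_{V_\gamma}^2 .
$$
Apply \eqref{Dual} to $z_j$ with the index $j$, and sum. This gives
$$
|((1+A_\sigma)\rho,\zeta)|\le C\|(1+A_\sigma)^{1/2}\rho\|\,\|\zeta\|_{V_\gamma}
$$
for $\rho\in\cC$, and hence for $\rho\in D(A_\sigma)$. Take $\rho=\mathbf 1_{[0,K]}(A_\sigma)\zeta$ and let $K\to\infty$. We obtain $\zeta\in D(A_\sigma^{1/2})$ and $\|(1+A_\sigma)^{1/2}\zeta\|\le C\|\zeta\|_{V_\gamma}$. This proves (b).

\subsection{Step 8}

We deduce \eqref{Rate2} from \eqref{Rate1} by the Trotter-Kato argument. Write $A=A_\sigma$, and assume that $\|\rho^{in}\|_\infty+\|\rho^{in}\|_{V_\gamma}\le1$. For $K\ge1$, set
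$$
y(t):=e^{-tA}K^2(K+A)^{-2}\rho^{in},\qquad z(t):=(1+B_\eps)^{-1}(1+A)y(t).
$$
By (b) and the spectral theorem, $\|y(0)-\rho^{in}\|\le CK^{-1/2}$. The operator $K(1+A)(K+A)^{-1}$ has norm at most $2K$ in $L^\infty$, so that $\|(1+A)^ky(t)\|_\infty\le4K^2$ for $k=1,2$. Moreover
$$
z'+B_\eps z=\big((1+A)^{-1}-(1+B_\eps)^{-1}\big)(1+A)^2y .
$$
By \eqref{Rate1}, both $\|z-y\|$ and $\|z'+B_\eps z\|$ are at most $CK^2\eps^\theta$. Since both semigroups are contractions, Duhamel's formula bounds the left hand side of \eqref{Rate2} by
$$
C(1+t)K^2\eps^\theta+CK^{-1/2}.
$$
The choice $K=\eps^{-2\theta/5}$ completes the proof of (c).

We turn to (d). Let $S\in L^\infty(\Omega)$. By Step 3, \eqref{Micro} and the uniqueness in Step 5, $(1+B_\eps)^{-1}S$ converges weakly to $(1+A_\sigma)^{-1}S$. Since \eqref{Rate1} is uniform in the matrix, $(1+A_{\sigma_\eps})^{-1}S$ has the same weak limit. This last family is bounded in $V_\gamma$ by (b), and $V_\gamma$ is compactly embedded in $L^2(\Omega)$. Hence $A_{\sigma_\eps}\to A_\sigma$ in the strong resolvent sense.

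It follows that $e^{-tA_{\sigma_\eps}}\to e^{-tA_\sigma}$ strongly, locally uniformly in $t\ge0$ \cite[Theorem IX.2.16]{Ka}. Together with \eqref{Rate2} and the density of $V_\gamma\cap L^\infty(\Omega)$ in $L^2(\Omega)$, this proves (d) for data independent of $v$.

By linearity and density, it remains to treat a bounded $g^{in}$ such that $\la g^{in}\ra=0$. Set $g(t):=e^{-tB_\eps}g^{in}$ and $g^\perp:=g-\la g\ra$. Let $\bar g$ be the Lebesgue mean of $g$ on $\{|v|<2\}$, and
$$
q(g):=\int_{\Omega\times\bR^d}\frac{|g-\bar g|^2}{1+|v|^2}F\dd x\dd v .
$$
This quadratic form is continuous on $\fH$. By \eqref{Energy}, \eqref{NE} and density, $q(f)\le C\eps^\gamma(B_\eps f,f)$ for all $f\in D(B_\eps)$. Hence
$$
\int_0^\infty q(g(s))\dd s\le C\eps^\gamma\|g^{in}\|^2 .
$$
For every $K\ge1$ one has
$$
\|g^\perp\|^2\le\|g-\bar g\|^2\le(1+K^2)q(g)+CK^{-\alpha}\|g^{in}\|_\infty^2 .
$$
Thus $g^\perp\to0$ in $L^2(0,T;\fH)$ for each $T>0$. On the other hand, \eqref{Adj} and $\la\cJ g^{in}\ra=0$ give
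$$
\|g(s)\|^2-2\|g^\perp(s)\|^2\le(g(s),\cJ g(s))=(g(2s),\cJ g^{in})=(g^\perp(2s),\cJ g^{in}).
$$
Therefore $\int_0^t\|g(s)\|^2\dd s\to0$ for each $t>0$. Since $\|g(s)\|$ is nonincreasing, $\sup_{s\ge t}\|g(s)\|\to0$. This proves (d), and the proof of Theorem \ref{T} is complete.

\section{Open Problems}

Theorem \ref{T} leaves several questions unanswered.

\medskip
\noindent
(a) What is the best exponent in \eqref{Rate1}? Ours comes from Lemma \ref{L-Decay}, and we do not claim that it is optimal. When $\sigma$ and $\dO$ are smooth, finding the best exponent should require the precise behavior of extensions near $\dO\times\{\eta=0\}$.

\smallskip
\noindent
(b) What happens if the wall does not re-emit with the distribution $F$? On the half-line, \cite{Be} treats emission laws with enough moments, a condition which the flux of $F$ does not satisfy, and proves convergence of the paths. That result is not contained in ours. Our proof uses the fact that the wall preserves $F$, both in the maximum principle and in the energy identity.

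\smallskip
\noindent
(c) Can the lower bound in \eqref{Ell} be removed? If $\sigma_\eps$ vanishes on a set of small voids, slow particles also make free flights. One then expects their contribution to depend on the size of the voids, so that statement (d) could hold only under a condition relating this size to $\eps$.

\begin{thebibliography}{99}

\bibitem{AS} P. Aceves-S\'anchez, C. Schmeiser, \textit{Fractional diffusion limit of a linear kinetic equation in a bounded domain}, arXiv:1607.00855.

\bibitem{BGM} C. Bardos, F. Golse, I. Moyano, \textit{Linear Boltzmann equation and fractional diffusion}, Kinet. Relat. Models \textbf{11} (2018).

\bibitem{BH} C. Bardos, H. Hutridurga, \textit{Simultaneous diffusion and homogenization asymptotic for the linear Boltzmann equation}, Asymptot. Anal. \textbf{100} (2016).

\bibitem{BAK} E. Barkai, E. Aghion, D. A. Kessler, \textit{From the area under the Bessel excursion to anomalous diffusion of cold atoms}, Phys. Rev. X \textbf{4} (2014).

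\bibitem{BL} J. Bergh, J. L\"ofstr\"om, \textit{Interpolation Spaces. An Introduction}, Springer, 1976.

\bibitem{Be} L. B\'ethencourt, \textit{Fractional diffusion limit for a kinetic Fokker-Planck equation with diffusive boundary conditions in the half-line}, arXiv:2211.15212.

\bibitem{BF} L. B\'ethencourt, N. Fournier, \textit{Fractional diffusion in convex domains and reflected isotropic stable processes}, arXiv:2503.13071.

\bibitem{BM} E. Bouin, C. Mouhot, \textit{Quantitative fluid approximation in transport theory: a unified approach}, Probab. Math. Phys. \textbf{3} (2022).

\bibitem{CS} L. Caffarelli, L. Silvestre, \textit{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations \textbf{32} (2007).

\bibitem{Ce1} L. Cesbron, \textit{Anomalous diffusion limit of kinetic equations in spatially bounded domains}, arXiv:1611.06372.

\bibitem{Ce2} L. Cesbron, \textit{Fractional diffusion limit of a linear Boltzmann model with reflective boundaries in a half-space}, arXiv:2003.12534.

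\bibitem{CMP1} L. Cesbron, A. Mellet, M. Puel, \textit{Fractional diffusion limit of a kinetic equation with diffusive boundary conditions in the upper-half space}, arXiv:1805.04903.

\bibitem{CMP2} L. Cesbron, A. Mellet, M. Puel, \textit{Fractional diffusion limit of a kinetic equation with diffusive boundary conditions in a bounded interval}, arXiv:2107.01011.

\bibitem{CM} M. Costabel, A. McIntosh, \textit{On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}, Math. Z. \textbf{265} (2010); arXiv:0808.2614.

\bibitem{De} D. Dechicha, \textit{On the spectral problem and fractional diffusion limit for Fokker-Planck with(-out) drift and for a general heavy tail equilibrium}, arXiv:2412.00865.

\bibitem{DL} R. J. DiPerna, P.-L. Lions, \textit{Global weak solutions of Vlasov-Maxwell systems}, Comm. Pure Appl. Math. \textbf{42} (1989).

\bibitem{FT1} N. Fournier, C. Tardif, \textit{One dimensional critical kinetic Fokker-Planck equations, Bessel and stable processes}, Comm. Math. Phys. \textbf{381} (2021).

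\bibitem{FT2} N. Fournier, C. Tardif, \textit{Anomalous diffusion for multi-dimensional critical kinetic Fokker-Planck equations}, Ann. Probab. \textbf{48} (2020).

\bibitem{GM} T. Goudon, A. Mellet, \textit{Homogenization and diffusion asymptotics of the linear Boltzmann equation}, ESAIM Control Optim. Calc. Var. \textbf{9} (2003).

\bibitem{Ka} T. Kato, \textit{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{LP} G. Lebeau, M. Puel, \textit{Diffusion approximation for Fokker Planck with heavy tail equilibria: a spectral method in dimension 1}, Comm. Math. Phys. \textbf{366} (2019).

\bibitem{Me} A. Mellet, \textit{Fractional diffusion limit for collisional kinetic equations: a moments method}, Indiana Univ. Math. J. \textbf{59} (2010).

\bibitem{MMM} A. Mellet, S. Mischler, C. Mouhot, \textit{Fractional diffusion limit for collisional kinetic equations}, Arch. Ration. Mech. Anal. \textbf{199} (2011).

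\bibitem{Mi} S. Mischler, \textit{Kinetic equations with Maxwell boundary conditions}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{43} (2010).

\bibitem{NP} E. Nasreddine, M. Puel, \textit{Diffusion limit of Fokker-Planck equation with heavy tail equilibria}, ESAIM Math. Model. Numer. Anal. \textbf{49} (2015).

\bibitem{Wi} K.-O. Widman, \textit{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. \textbf{5} (1971).

\end{thebibliography}

\end{document}
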